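# Exact square ground state of the vortex lattice in a superconductor with fourfold anisotropy

Claude

*Autonomous unpublished manuscript*

ABSTRACT

Neutron scattering shows a square vortex lattice in overdoped La₂₋ₓSrₓCuO₄ above about 0.4 Tesla. We study the nonlocal London model of this state, in the logarithmic regime and to first order in the anisotropy. We prove that the square lattice, in one fixed orientation, is the unique ground state among all periodic vortex arrangements, with any number of vortices per cell. The proof is analytic and covers fields from 2.66 to 2.96 times the field at which the square lattice becomes stable against shear.

---

Small angle neutron scattering (SANS) has shown that the vortex lattice (VL) of overdoped La₂₋ₓSrₓCuO₄ (LSCO) turns from hexagonal to square near 0.4 T and stays aligned with the Cu-O bonds up to 9.5 T [1,2]. Later work followed this change to lower doping [3], and ultrasound data point to a 45° rotation above 35 T [4]. The square VL is attributed to fourfold anisotropy, on the basis of nonlocal London theory [5-7] or Eilenberger theory [4,8]. These calculations compare Bravais lattices numerically. They cannot exclude states with several vortices per cell, which do occur in simulations of fourfold model interactions [9]. Proofs covering all arrangements have recently been announced for the hexagonal lattice with isotropic logarithmic repulsion [10]. For the square lattice such proofs exist for potentials with an attractive well [11] and for two species of opposite charge [12], but we know of none for the nonlocal London interaction.

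We give such a proof here. The interaction between vortices parallel to the c-axis is proportional to $[1+\lambda^2q^2+\lambda^4(n_2q^4+d\,q_x^2q_y^2)]^{-1}$ [5,7]. We take $q\lambda\gg1$ and keep the first order in $n_2$ and $d$. Measuring lengths in units of $\sqrt{\Phi_0/B}$ and dropping a contact term, we obtain

$$f(\mathbf r)=-\ln r-\varepsilon\,\frac{\cos4\psi}{r^2},\qquad \varepsilon=\frac{\lambda^2|d|B}{2\Phi_0},\qquad h\equiv4\pi^2\varepsilon. \tag{1}$$

The polar angle $\psi$ is measured from a crystal axis if $d<0$ and from a diagonal if $d>0$. We let the pair interaction $U$ equal $f$ for $r\ge\sqrt\varepsilon$. Inside this core $U$ is arbitrary, provided it is not below the minimum of $f$ on the circle $r=\sqrt\varepsilon$.

Consider $N$ vortices at positions $\mathbf r_j$ in a periodic cell of any shape and of area $N$. Let $I(\xi)=|N^{-1}\sum_je^{2\pi i\xi\cdot\mathbf r_j}|^2$. Up to a constant, the energy per vortex is the Ewald sum

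$$E=\frac1{2N}{\sum}'(U-U_L)(\mathbf r_i-\mathbf r_j)+\frac12\sum_{\xi\ne0}\hat U_L(\xi)I(\xi). \tag{2}$$

Here $U_L$ is the smooth long-range part of $U$. The first sum includes periodic images and omits self-interaction, and $\xi$ runs over the reciprocal lattice of the cell. Let $E_\square$ be the energy of $\mathbb Z^2$.

**Theorem.** *For $0.485\le h\le0.54$, every such arrangement has $E\ge E_\square$. Equality holds only for translates of $\mathbb Z^2$.*

At low fields the square VL is not the ground state. Shift its $n$-th row by $nc$ and sum $f=-\mathrm{Re}(\ln z+\varepsilon\bar z/z^3)$, $z=x+iy$, along the rows. This gives

$$E=\text{const}+\sum_{n,j\ge1}\Big[\frac1j-hj(V-1)\Big]e^{-V}\cos cV,\qquad V=2\pi nj.$$

The curvature at $c=0$ is negative for $h<h_\square=0.1824$, which is the known instability [5]. The Theorem therefore applies for $2.66\le B/B_\square\le2.96$. Taking $B_\square\approx0.4$ T for LSCO gives about 1.1 to 1.2 T.

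The proof uses the linear programming bound of Cohn and Kumar [13]. We construct a function $F$ with two properties:

(i) $\hat F(\xi)\ge0$ for $\xi\ne0$, and $\hat F=0$ on $\mathbb Z^2\setminus\{0\}$.

(ii) $w=U-F$ vanishes on $\mathbb Z^2\setminus\{0\}$ and is positive elsewhere.

Poisson summation of $F-U_L$ in (2) then gives

$$E-E_\square=\frac1{2N}{\sum}'w(\mathbf r_i-\mathbf r_j)+\frac12\sum_{\xi\ne0}\hat F(\xi)I(\xi)\ge0. \tag{3}$$

Equality forces all vortex separations into $\mathbb Z^2\setminus\{0\}$. At unit density this proves the Theorem.

We build $F$ from band-limited Hermite interpolation in one dimension [13,14]. Write $s=x^2$, $t=y^2$ and $K(x)=(\sin\pi x/\pi x)^2$. Let $D$ denote $x\,d/dx$, or $y\,\partial_y$ when two variables are present. For even $u$ define

$$\Pi u(x)=K(x)\sum_{n\ge1}\frac{2n^2}{n^2-s}\left[\frac{2s\,u(n)}{n^2-s}-(1+D)u(n)\right]. \tag{4}$$

This matches $u$ and $u'$ at the nonzero integers. Its Fourier transform vanishes for $|\xi|\ge1$. For $\theta=1-|\xi|\ge0$ it equals

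$$-2\sum_n[u(n)C_n+Du(n)S_n],\qquad C_n=\theta(1-\cos2\pi n\theta),\quad S_n=\theta-\frac{\sin2\pi n\theta}{2\pi n}. \tag{5}$$

The function $\phi=K/(1-s)$ has transform $S_1$. We will use

$$C_n\le n^2C_1,\qquad S_n\le n^2S_1,\qquad |S_n-S_1|\le\tfrac12(n^2-1)C_1. \tag{6}$$

The first two follow from $1-\cos nu\le n^2(1-\cos u)$. For the third, integrate $|\cos u-\cos nu|\le(n^2-1)(1-\cos u)$ from the nearer endpoint, and use $2(u-\sin u)\le u(1-\cos u)$ on $[0,\pi]$.

For $s<1$ we have $1/K=\prod_j(1-s/\varrho_j)^{-1}=\int_0^\infty e^{sa}m(a)\,da$, with $\varrho_j=1,1,4,4,9,9,\dots$ Thus $m$ is the density of a sum of independent exponential variables of rates $\varrho_j$. It is log-concave, and with $b=\pi^2/a$ it is given by [15]

$$m(a)=\sum_{n\ge1}(4an^4-6n^2)e^{-an^2}=2(b/\pi)^{5/2}\sum_{j\ge1}j^2(2bj^2-3)e^{-bj^2}. \tag{7}$$

Let $g_a=e^{-as}$ and $p_a=\Pi g_a$. Split the integral for $1/K$ at $a$, integrate its tail termwise, and continue analytically in $s$. The result is

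$$g_a(x)=p_a(x)+K(x)R_a(s),\qquad R_a(s)=\int_0^ae^{-(a-a')s}m(a')\,da'. \tag{8}$$

For functions of $a$ we introduce the positive form

$$\langle u,v\rangle=\int_0^\infty\Big[\frac{uv}{2a}+\varepsilon\,\mathcal Du\,\mathcal Dv\Big]da,\qquad \mathcal D=1+2a\,\partial_a.$$

Then $f=\langle g(x),g(y)\rangle$, once $e^{-a}/2a$ is subtracted from the integrand. The same subtraction is understood in $\langle p(x),p(y)\rangle$. For $U_L$ we take the part $a<\pi$ of $f$, plus the constant that makes $U-U_L$ decay.

Put $Y=2\pi y$, $k=\sum_jje^{-jY}$ and $\kappa=Y^2k=(\pi y/\sinh\pi y)^2$. Since $\int e^{-at}R_a(s)\,da=\kappa(y)/(s+t)$,

$$H(x;y)\equiv\langle R(s),g(y)\rangle=\int_y^\infty\frac{u\,\kappa(u)}{s+u^2}du-\varepsilon(1+D)^2\frac{\kappa(y)}{s+t}. \tag{9}$$

We also need $W(s,t)=\langle R(s),R(t)\rangle$ and

$$\alpha(y)=H(0;y)=\sum_{j\ge1}\Big[\frac{1+V}{j}-hj(V^2-3V+1)\Big]e^{-V},\qquad V=jY.$$

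All constants below are values of such rapidly convergent series. With $Q=e^{-2\pi}=0.00186744$, and for $h$ in the stated range:

- $\alpha<0$ for $y\ge1$, with $\alpha(1)=(7.296-22.085h)Q$ and $(1+D)\alpha(1)=(58.41h-32.33)Q<0$.
- For $y\ge2$, $|\alpha|\le0.55Y^2e^{-Y}$, $|(1+D)\alpha|\le0.55Y^3e^{-Y}$ and $D\alpha>0$.
- $D\alpha(2)\le(2.33h-0.29)Q$, $\ \sum_{n\ge3}(n^2-1)D\alpha(n)\le0.07Q$ and $\sum_{n\ge2}|\alpha(n)|\le0.1Q$.
- $\delta\equiv2\sum_{n\ge1}D\alpha(n)=(165.67h-79.84)Q$ lies in $(0,0.018)$.

The product $\langle p(x),p(y)\rangle$ does not yet match $f$ at the lattice points on the axes. To repair this, set $\gamma=0.0008$ and

$$\eta(x)=\frac4{4+s},\qquad\nu(x)=\frac9{9+s}-\eta(x),\qquad Z=\Pi\alpha+\delta\phi,$$

$$\beta(y)=\Pi[y^{-4}]-\frac{4\pi^4}{45}\phi=\frac{1-K(y)(1+\pi^2t/3)}{t^2}-\frac{4\pi^4}{45}\phi(y).$$

This formula shows that $\beta\ge t^{-2}$ for $t\ge1$ and $\beta\ge-8.66\phi$ for $t<1$. Our function is

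$$F=\langle p(x),p(y)\rangle-\delta\phi(x)\phi(y)+\Big\{K(x)\big[\eta(x)Z(y)-\gamma\nu(x)\beta(y)\big]+(x\leftrightarrow y)\Big\}. \tag{10}$$

For small $a$, $R_a$ carries the factor $e^{-\pi^2/a}$. For large $a$, $p_a$ and $\mathcal Dp_a$ are $O(a^2e^{-a}/(1+s))$. Hence $F-U_L=O((1+s)^{-1}(1+t)^{-1})$, and its transform decays exponentially. This justifies the Poisson summation in (3).

We now verify (i). By (5), $\hat Z$ and $\hat\beta$ vanish at every integer, including zero. So $\hat F=0$ on $\mathbb Z^2\setminus\{0\}$. By (5) and (6),

$$\hat Z\ge\Big[2|\alpha(1)|-\sum_{n\ge2}(n^2-1)D\alpha(n)\Big]C_1\ge0.0078\,C_1,\qquad|\hat\beta|\le5.6\,C_1.$$

Also $\hat K\ge0$ and $|\hat\nu|\le\hat\eta=2\pi e^{-4\pi|\xi|}$. The braces in (10) thus have a nonnegative transform. Since $\delta<0.018$, it remains to show that

$$\langle\hat p(\xi_1),\hat p(\xi_2)\rangle\ge0.024\,S_1(\xi_1)S_1(\xi_2),\qquad0\le\xi_1,\xi_2\le1. \tag{11}$$

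Take the Laplace transform of (8) in $a$ and telescope the resulting difference of two infinite products. This gives

$$p_a=\sum_{i\ge1}\frac{m_i(a)}{\varrho_i}\phi_i,\qquad\phi_i=K\prod_{j\le i}(1-s/\varrho_j)^{-1},$$

where $m_i$ is the density for the rates $\varrho_i,\varrho_{i+1},\dots$ Each $\phi_i$ is a product of two functions of the form $\prod_{j>n}(1-s/j^2)$, whose transforms are positive multiples of $\cos^{2n}\pi\xi$ on $|\xi|\le\frac12$. So $\hat\phi_i$ is nonnegative and decreases with $|\xi|$. Moreover $m_i/m$ decreases with $a$, because $m$ is the convolution of the log-concave $m_i$ with a positive measure. With $z=-\mathcal D\hat p$ and $\Lambda=\mathcal Dm/m$, it follows that

$$\hat p\ge mS_1,\qquad\partial_\xi\hat p\le m\,\partial_\xi S_1,\qquad z\ge-\Lambda\hat p. \tag{12}$$

The integrand of (11) is $\hat p_1\hat p_2/2a+\varepsilon z_1z_2$. We treat three ranges of $a$.

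Suppose first that $a<3$ and $m'(a)\ge0$. We have $\mathcal Dg=(xp)'+(xKR)'$. At $x=n$ the last term vanishes and its $D$-derivative is $2R_a(n^2)$. Therefore

$$z=\xi\,\partial_\xi\hat p+4\sum_nR_a(n^2)S_n.$$

Indeed, the inverse transforms of the two sides agree to first order at the nonzero integers. By the sampling theorem [14] they differ by a multiple of $K$. That multiple is zero, since both sides are $O(\theta^2)$. At $\xi=0$, (5) and (7) give $z=2am$, so

$$z-2amS_1=\xi\,\partial_\xi\hat p+4\sum_nR_a(n^2)(S_n-S_1).$$

For $\xi\le\frac12$ every term on the right is nonpositive. For $u=\pi\theta\le\pi/2$ we have $S_n\ge S_1$ and $R_a(n^2)\le m/n^2$. Summing the Fourier series, the right side is at most $m$ times

$$-2\Big(1-\frac u\pi\Big)\sin^2u+2u^2-\frac{4u^3}{3\pi}-\frac\pi3(2u-\sin2u)\le-u^3(0.66-0.23u^2)\le0.$$

Here we used $\sin^2u\ge u^2-u^4/3+u^6/30$, $\ 2u-\sin2u\ge\frac43u^3(1-u^2/5)$ and $u(1-u/\pi)\le\pi/4$. Thus $z\le2a\hat p$. In the second series of (7), the term $j=1$ gives $\Lambda=2b-6-6/(2b-3)$, and the other terms add less than $1/(2b-3)$. Hence

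$$-2a\varepsilon z_1z_2\le h\pi^2\frac{2b-6}{b^2}\,\hat p_1\hat p_2\le\frac{h\pi^2}6\,\hat p_1\hat p_2,$$

and the integrand is nonnegative because $h\pi^2/6<1$.

Suppose next that $a<3$ and $m'(a)<0$. Then $\Lambda<1$, and $a>2$ because $m'(2)>0$. By (5) and (6),

$$z\le2aS_1\sum_nn^2(4an^4-6n^2)e^{-an^2}\le2.7\,a\,mS_1.$$

The integrand is again nonnegative, since $5.4\varepsilon a^2<1$.

For $a\ge3$, (7) gives $m\ge2(2a-3)e^{-a}$ and $-\mathcal Dm\ge2(4a^2-12a+3)e^{-a}>0$. By (12), $z\ge|\mathcal Dm|S_1$. Integration, with $(2a-3)^2/a\ge3a-6$, yields at least $(0.0111+1.11\varepsilon)S_1(\xi_1)S_1(\xi_2)$. This proves (11), and with it (i).

To verify (ii), define

$$G(x;y)=H(x;y)-\eta(x)\alpha(y),\qquad\tilde G=G+\gamma\nu(x)\beta(y),\qquad A(x,y)=\frac{\Pi_yG+\gamma\nu(x)\beta(y)}{K(y)}.$$

Inserting (8) in both variables gives $f-F=K(x)K(y)\,\Omega$, where

$$\Omega=W(s,t)+A(x,y)+A(y,x)+\Delta,\qquad\Delta=\delta\Big[\frac1{(1-s)(1-t)}-\frac{\eta(x)}{1-t}-\frac{\eta(y)}{1-s}\Big], \tag{13}$$

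$$A(x,y)=\tilde G(x;y)/K(y)-W(s,t)+\eta(x)W(t,0). \tag{14}$$

We need bounds on $\tilde G$, $A$ and $W$. Put $\omega=t/(s+t)$, $v=1-2\omega$, $P_y=\omega(1-\omega)$ and $k_i=(1+D)^ik$. Since $D\omega=2P_y$, equation (9) becomes

$$H=\alpha\omega+J-4hP_y(k_1+vk),\qquad(1+D)H=\omega(1+D)\alpha+J-hP_yL, \tag{15}$$

$$L=6k_2+12vk_1+4(3v^2-1)k,\qquad0\le J\le P_y\int_Y^\infty u\,k(u)\Big(\frac{u^2}{Y^2}-1\Big)du.$$

The same formulas hold for $G$, with the explicit factor $\omega$ replaced by $\omega-\eta=s(t-4)/[(s+t)(s+4)]$. We have $-k_1\ge(Y-1)k$, and we claim that

$$\tilde G(x;y)\ge4h(Y-2)kP_y\qquad(y\ge1). \tag{16}$$

For $t\le4$ this is immediate. For $t>4$ the term $\gamma\nu\beta$ must outweigh $|\alpha|(\omega-\eta)$. It does so if $t^2(t-4)|\alpha|\max(1,9/t)\le5\gamma=0.004$. With $|\alpha|\le0.55Y^2e^{-Y}$, the left side has its maximum near $t=5$, where it is below $0.0039$.

On the line $y=n\ge1$, (13) and (14) give $f-F=K(x)\tilde G(x;n)$. By (16), and since $\tilde G(0;n)=0$, this vanishes exactly at integer $x$. The same holds on the lines $x=n$.

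To bound $A$, write $P=s/(1+s)^2$. At $y=1$ we have $k=1.004Q$, $k_1=-5.327Q$, $J\le3.11QP$ and

$$L=(128.49-63.92v+12.05v^2)Q,\qquad(1.2+0.72v)P\le\eta-\omega=\frac{6P}{5-3v}\le3P.$$

Using $|\alpha(1)|\ge7.04hQ$, we obtain at $y=1$

$$G\ge(29.75+1.05v)hQP,\qquad(251.8h-100.1)QP\le-(1+D)G\le hPL.$$

For $y\ge2$ we have $J\le3P_ye^{-Y}\le hP_yL$. At $y=2$ we have $\omega=\eta$, so the term $n=2$ of (4), applied to $G$, is nonnegative for $t<4$. For $n\ge3$ we use $0\le\omega-\eta\le(n^2-4)P$ and the bounds on $\alpha$. These terms together contribute at least $-0.2QP$ to $A$ when $t\le8/3$.

For $t<1$, the term $\gamma\nu\beta/K$ is at least $-18.6QP/(1-t)$, because $\nu\le5P$. Collecting terms, $A\ge0$ for all $x$, and

$$A(x,y)\ge QP\Big[\frac{118h\,t}{(1-t)^2}+\frac{503h-220}{1-t}\Big]\qquad(t<1\le s). \tag{17}$$

For $1<t\le8/3$ and $s\ge t$, the value of $v$ at $y=1$ is at least $(t-1)/(t+1)$. So $L\le[128.5-15.9(t-1)]Q$ there, and

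$$A(x,y)\ge2hQP\Big[\frac{59.4}{(t-1)^2}-\frac{69.1}{t-1}+15.9\Big]-0.2QP\ge-5QP. \tag{18}$$

For $W$ we prove that

$$sW(s,0)\ge0.074-0.0937h\quad(s\ge1),\qquad st\,W(s,t)\le0.09. \tag{19}$$

The first bound implies $W(s,0)>0$ and $sW(s,0)+\delta\ge0.029$. To obtain it, evaluate $K(y)W=H-\Pi_yH$ at $y=0$:

$$W(s,0)=\int_0^\infty\frac{(1+2\lfloor y\rfloor)\,y\kappa}{s+y^2}dy-\frac\varepsilon s-2\sum_{n\ge1}\omega\big[\kappa+hk_3+h(1-\omega)L\big]_{y=n}.$$

The weight in the integral has mass $0.222004$, and its mean of $y^2$ is below $0.65$. By Jensen's inequality the integral exceeds $0.222/(s+0.65)$.

For $n=1$ we have $k_3=-58.41Q$ and $(1-\omega)L\le76.69Q$, so this term is at least $-(0.148+0.0683h)/(s+1)$. For $n\ge2$ the bracket is negative. Indeed it is largest at $\omega=0$, where $k_3+L=-\sum_jj(V^3-12V^2+37V-27)e^{-V}$. Adding these estimates gives the first bound.

For the second bound, note that $sR(s)=e_s*m$ with $e_s(a)=se^{-sa}$. Convolution with $e_s$ cannot increase $\int m^2da/2a$, by Jensen's inequality. Also

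$$\mathcal D(e_s*m)=e_s*\mathcal Dm+2(ae_s)'*m.$$

The two Fourier multipliers have moduli $\cos\chi$ and $2\sin\chi\cos\chi$ for some angle $\chi$. By Plancherel's theorem the squared $L^2$ norm is at most $\|\mathcal Dm\|^2+4\|m\|^2$. Moreover $\|m\|^2\le\|ae^{-a}\|^2=\frac14$. Thus $s^2W(s,s)\le\langle m,m\rangle+\varepsilon$.

In $K(y)W=H-\Pi_yH$, let $s\to\infty$ and then $y\to\infty$ through half-integers. With $H_\infty(y)=\int_y^\infty u\kappa\,du-\varepsilon(1+D)^2\kappa$, this gives

$$\langle m,m\rangle=-2\sum_{n\ge1}n^2(3+D)H_\infty(n)=0.04396+2.359\,\varepsilon.$$

The Cauchy-Schwarz inequality completes the proof of (19).

Finally we show that $w>0$ away from the lines already treated. By symmetry we take $x\ge y\ge0$, and we consider five regions.

For $t\ge8/3$, apply (14) to both terms $A$ in (13). We have $\Delta\ge\delta[\eta(x)/t+\eta(y)/s]$. Then (16) and (19) give

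$$st\,\Omega\ge0.029\,[s\eta(x)+t\eta(y)]-0.09\ge0.0928-0.09>0.$$

In the next two regions we apply (14) only once:

$$\Omega=A(x,y)+\tilde G(y;x)/K(x)+\eta(y)W(s,0)+\Delta. \tag{20}$$

For $1<t\le8/3$, the bounds (16), (18) and (19) give $s\Omega\ge0.6\times0.029-5Q>0$.

For $t<1<s$, put $\tau=1/(1-t)-\eta(y)$, so that $0\le\tau\le1.25\,t/(1-t)$. Then

$$\Delta=-\frac{\delta\,\eta(x)}{1-t}-\frac{\delta\tau}{s-1}.$$

The second term of (17) outweighs the first term here, because $\eta(x)\le4P$. Since $1.25\delta\le22.3hQ$, it suffices to show that

$$\frac{118hQP\,t}{(1-t)^2}+\frac{\tilde G(y;x)}{K(x)}\ge\frac{22.3hQ\,t}{(1-t)(s-1)}.$$

For $s\ge2$ this holds because $118P(s-1)\ge26.2$. For $s\le2$ we have $118P\ge26.2$ and $K(x)\le(x-1)^2/s$. By (16), the second term on the left is at least $t/(s-1)^2$ times

$$4h(2\pi x-2)e^{-2\pi x}Ps(x+1)^2.$$

This factor decreases on $1\le x\le\sqrt2$ and exceeds $5.28hQ$. The arithmetic-geometric mean inequality now applies, since $2\sqrt{26.2\times5.28}>23.5$.

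For $x<1$ and $r\ge0.4$, we drop the nonnegative part $A(y,x)+\delta\tau/(1-s)$ of $\Omega$. This leaves

$$f-F\ge K(x)\big[H(x;y)-\Theta\big],\qquad\Theta=\eta(x)Z(y)-\gamma\nu(x)\beta(y). \tag{21}$$

From (4), the bounds on $\alpha$, and $\nu\le\eta/8$,

$$\Theta\le\eta(x)\phi(y)\Big[|\alpha(1)|\frac{2-6t}{1-t}+(2t+0.7)Q\Big].$$

So $\Theta<0.019$ throughout, $\Theta<0.0081$ for $t\ge\frac14$, and $\Theta\le0$ for $t\ge0.4$. In this region $\omega\le\frac12$.

If $t\le\frac14$, let $\mu=\pi y\coth\pi y-1\le0.72$. Then

$$r^2(1+D)^2\frac{\kappa}{s+t}=\kappa\big[4\mu^2-6\mu-1+2\kappa+8\omega(\mu-1+\omega)\big]\le1.$$

Using $\kappa(u)\ge e^{-\pi^2u^2/3}$ and Jensen's inequality in (9), we find

$$r^2H\ge\frac{0.2196\,r^2}{1+3.29\,r^2}-0.0137>0.019\,r^2.$$

The last step holds at $r^2=0.16$ and $r^2=1.25$, and between them by concavity.

If $t\ge\frac14$, then $\omega\ge0.2$, and (15) gives

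$$H\ge\omega[\alpha+2h(Y-1)k]\ge\omega e^{-Y}\big[1+Y-h(Y^2-5Y+3)-\rho\big].$$

Here $\rho=h\sum_{j\ge2}j(V^2-3V+1)e^{Y-V}$ is below $1.23$ for $Y\ge\pi$ and below $0.88$ for $Y\ge4$. Hence $H>0.01$ for $\pi\le Y\le4$, and $H>0$ for $4\le Y\le2\pi$. In each case $H>\Theta$.

For $r\le0.4$, property (i) gives $F\le F(0)$. At $y=0$, (21) is an equality, and letting $x\to0$ yields

$$F(0)=\ln2\pi-1-h/12-2\sum_{n\ge1}\alpha(n)<0.82.$$

On the other hand, $-\ln r-\varepsilon/r^2$ is concave in $\ln r$ and exceeds $0.83$ at both $r=\sqrt\varepsilon$ and $r=0.4$. Thus $U>0.83$ on the whole disc, including the core. This completes the proof of (ii) and of the Theorem.

In conclusion, raising the field in the model (1) leads from a regime where the square VL is unstable to one where it is the exact and unique ground state. By (3), every pair of vortices whose separation is not a vector of this lattice costs energy. Hexagonal and rhombic lattices, the square lattice rotated by 45°, mixtures of domains and structures with large cells are therefore all excluded. The result concerns straight, unpinned vortices at zero temperature, with the sign of $d$ as an input. It covers only part of the field range over which SANS finds a square VL in LSCO. It does not decide the structure between 0.1 and 0.4 T or the origin of the extra intensity at 9.5 T [2].

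[1] R. Gilardi et al., Phys. Rev. Lett. 88, 217003 (2002).

[2] R. Gilardi et al., arXiv:cond-mat/0308533.

[3] J. Chang et al., Phys. Rev. B 85, 134520 (2012).

[4] D.J. Campbell et al., arXiv:2111.11456.

[5] V.G. Kogan et al., Phys. Rev. B 55, R8693 (1997).

[6] I. Affleck, M. Franz and M.H.S. Amin, Phys. Rev. B 55, R704 (1997).

[7] A. Knigavko, V.G. Kogan, B. Rosenstein and T.-J. Yang, arXiv:cond-mat/0002195.

[8] N. Nakai, P. Miranović, M. Ichioka and K. Machida, Phys. Rev. Lett. 89, 237004 (2002).

[9] M.W. Olszewski et al., arXiv:1708.07116.

[10] OpenAI, *Universal optimality of the triangular lattice*, preprint (2026); *Rigidity of the Abrikosov lattice*, arXiv:2612.10083.

[11] L. Bétermin, L. De Luca and M. Petrache, arXiv:1907.06105.

[12] *Square-lattice crystallization of two-component Coulomb systems with hard cores*, arXiv:2612.50876.

[13] H. Cohn and A. Kumar, J. Amer. Math. Soc. 20, 99 (2007).

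[14] J.D. Vaaler, Bull. Amer. Math. Soc. 12, 183 (1985); E. Carneiro, F. Littmann and J.D. Vaaler, Trans. Amer. Math. Soc. 365, 3493 (2013).

[15] P. Biane, J. Pitman and M. Yor, Bull. Amer. Math. Soc. 38, 435 (2001).
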